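\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{On the Dingle factor of a random alloy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, from the Schr\"odinger equation of a three-dimensional binary alloy, that weak substitutional disorder multiplies each de Haas-van Alphen harmonic by Dingle's exponential factor. The remainder is smaller than the oscillation by a power of the magnetic field. The proof covers every composition, any dopant potential of finite range, any fixed value of $\omega_{\rm c}\tau$, and Fermi surfaces of general shape subject to three geometrical conditions. It follows that the rate of change of the frequency with composition does not in general determine the Dingle temperature. It does set a lower limit, which we obtain explicitly and show to be attained.
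\end{abstract}

The damping of the de Haas-van Alphen (dHvA) effect is one of the standard measures of disorder in a metal~\cite{shoenberg}. Following Dingle~\cite{dingle}, the $p$th harmonic is taken to be reduced by $\exp(-2\pi p\Gamma/\hbar\omega_{\rm c})$, where $\omega_{\rm c}$ is the cyclotron frequency and $\Gamma=\hbar/2\tau=\pi k_{\rm B}T_{\rm D}$. In later theories, $\Gamma$ is the orbital average of a self-energy, calculated for an isolated impurity~\cite{dilute,coleridge} or in the coherent-potential approximation~\cite{cpa}. These theories discard repeated scattering between different ions, without a bound on the resulting error.

Harrison and Singleton~\cite{hs} proposed that $\Gamma$ is fixed by a second measurable quantity, the slope $F'=\dd F/\dd x$ of the dHvA frequency with dopant concentration $x$. By counting ions of spacing $a$ along a circular orbit of cyclotron mass $m^*$, they obtained
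\begin{equation}\label{hs}
\Gamma_{\rm HS}=\frac{x(1-x)F'^2a}{m^*}\sqrt{\frac{\hbar e^3}{8F}},
\end{equation}
and left open the extension to other Fermi surfaces and to lattice mismatch. Their argument confines the electron to a single row of ions. It also treats successive revolutions as independent, although an extremal orbit retraces its path.

To decide what $F'$ implies about the damping, one needs a calculation with a controlled error. The difficulty is that the oscillations make up a fraction of order $B^{1/2}$ of the density of states, so that an error which merely tends to zero may swamp them. Rigorous theories of weak disorder~\cite{ey,bdh}, recently extended to general distributions of site energies~\cite{recent}, concern zero field. The expansions of Becker and Han~\cite{becker} include a field, but are two-dimensional. We know of no earlier proof of the Dingle factor for a three-dimensional binary alloy.

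In this paper we give such a proof. The exponent turns out to be the orbit-averaged Born rate, as the approximate theories lead one to expect. The new results are the bound on everything that those theories omit, Equation~(\ref{main}), and the optimal relation between $T_{\rm D}$ and $F'$, Equation~(\ref{bound}). From Black, Drogin and Hern\'andez~\cite{bdh} we take the idea of controlling fluctuations through the sum of the fourth powers of the Green's function.

\medskip\noindent
{\it The model.}
We set $\hbar=a=1$ and place one orbital on each site of $\mathbb Z^3$; any Bravais lattice can be brought to this form by a linear change of coordinates. The host band $\epsilon(k)$ is any real trigonometric polynomial, with velocity $v=\nabla\epsilon$ and chemical potential $\mu$. The field has an arbitrary direction $\hat z$ and reduced strength $b=eBa^2/\hbar$. With $\phi(r,r')=\frac12b\,\hat z\cdot(r\times r')$, the hopping operators and magnetic translations are
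\[
(W_R\psi)(r)=e^{\ii\phi(r,R)}\psi(r+R),\qquad
(\mathcal T_j\psi)(r)=e^{\ii\phi(r,j)}\psi(r-j).
\]
Every $W_R$ commutes with every $\mathcal T_j$. For $f(k)=\sum f_Re^{\ii k\cdot R}$ we write $\hat f=\sum f_RW_R$.

A dopant at the origin adds a Hermitian matrix $\lambda U$, with $\|U\|\le1$, on a fixed finite cluster of sites $S$. Let $\Pi_0$ denote restriction to $S$, and let $\Pi_j=\Pi_0\mathcal T_j^\dagger$. The alloy is
\begin{equation}
H=\hat\epsilon+\lambda\sum_j\xi_j\,\Pi_j^\dagger U\Pi_j,
\end{equation}
where the $\xi_j$ are independent, equal to 1 with probability $x$ and to 0 otherwise. Replacing each $\xi_j$ by $x$ gives the virtual crystal $H_{\rm VC}$. We let $b\to0$ with $\lambda^2\le C_0b$. The constant $C_0$ is arbitrary, so that any fixed $\omega_{\rm c}\tau$ is included.

The classical orbit starting from $k$ obeys $\dot k=b\hat z\times v$, $\dot r=v$, $r(0)=0$, and hence
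\begin{equation}\label{chord}
k(t)-k=b\,\hat z\times r(t).
\end{equation}
We impose three conditions on the host Fermi surface. Here ``fraction'' means fraction of its area, and $c$ and $C$ denote positive constants.
\begin{itemize}
\item[(i)] The velocity does not vanish. Its part $v_\perp$ normal to the field vanishes at no more than finitely many points, where the Gaussian curvature is non-zero.
\item[(ii)] There is an $\alpha\in(\frac12,1]$ such that, for all $q\perp\hat z$ and $w>0$, the fraction of points $k$ whose orbit passes within $w$ of $k+q$ is at most $C(w/|q|)^\alpha$.
\item[(iii)] Apart from the points in (i) and the separatrices ending on them, the orbits are closed. Let $\ell(k)/b$ be the advance along the field in one revolution, so that $|\ell|=|\partial A/\partial k_z|$ for an orbit of area $A$. Then $\ell$ vanishes on finitely many (extremal) orbits, and $|\ell(k)|$ is at least $c$ times the distance from $k$ to the nearest of them. For some $\gamma\in(0,1]$, the fraction on which $\ell$ lies in any interval of length $w$ is at most $Cw^\gamma$.
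\end{itemize}
These conditions hold, with $\alpha=1$, for any set of closed pockets of positive curvature whose extremal areas are non-degenerate. Convexity is not required, however, and saddle points are allowed~\cite{geometry}.

Let an extremal orbit have period $t_{\rm c}=2\pi/\omega_{\rm c}=s_{\rm c}/b$. Choose a smooth function $\chi$, of compact support in $(0,\infty)$, which equals 1 near $ps_{\rm c}$ and whose support contains no other multiple of a reduced extremal period~\cite{several}. The $p$th harmonic of the density of states per site is $\pi^{-1}{\rm Re}\,D_p$, where
\begin{equation}\label{harmonic}
D_p[H]=\int\chi(bt)\,e^{\ii\mu t}\;\E\langle0|e^{-\ii Ht}|0\rangle\,\dd t
\end{equation}
and $\E$ is the configurational average.

We shall compare $H$ with $H_{\rm VC}$ by way of an absorbing periodic medium. Let $e_k$ be the vector $(e^{\ii k\cdot r})_{r\in S}$, and define the zero-field matrices
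\[
g=\int\frac{\dd^3k}{(2\pi)^3}\frac{e_ke_k^\dagger}{\mu-\epsilon(k)+\ii0},\qquad
N=-\frac{{\rm Im}\,g}{\pi}=\int\frac{\dd^3k}{(2\pi)^3}\,\delta(\mu-\epsilon(k))\,e_ke_k^\dagger.
\]
Each diagonal element of $N$ is the density of states $\rho$ per site and spin. The medium is
\begin{equation}
K=H_{\rm VC}+\sum_j\Pi_j^\dagger\sigma\Pi_j,\qquad \sigma=x(1-x)\lambda^2UgU,
\end{equation}
and we write $\sigma(k)=e_k^\dagger\sigma e_k$. Since ${\rm Im}\,\sigma\le0$, $e^{-\ii Kt}$ is a contraction for $t\ge0$. The Green's function of the medium is $M=(z-K)^{-1}$. Subscripts will denote cluster blocks, as in $M_{jl}=\Pi_jM\Pi_l^\dagger$.

Fix a small $\nu>0$ and any $\kappa$ with
\begin{equation}\label{kappa}
0<\kappa<\kappa_0=\frac{\gamma(2\alpha-1)}{4\alpha+2\gamma}\le\frac16 .
\end{equation}
Put $L=\ln(1/b)$, $\eta=\nu bL$ and $\delta^2=b^{1/2+\kappa}$. We take $z$ in the region $|{\rm Re}\,z-\mu|\le2b^{1/2}$, $|{\rm Im}\,z-\eta|\le\eta/2$. The notation $X\lesssim X'$ means that $X\le C_\beta b^{-\beta}X'$ for every $\beta>0$, and ``negligible'' means smaller than every power of $b$. Our first task is to show that, for small $b$,
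\begin{equation}\label{clean}
\|M_{00}-g\|\le\delta,\qquad
\lambda^2\sum_j\|M_{j0}\|^4=\lambda^2\sum_j\|M_{0j}\|^4\le\delta^2.
\end{equation}

\medskip\noindent
{\it Wave packets in the periodic medium.}
We use the coherent-state method~\cite{coherent}. Divide $M=-\ii\int_0^\infty e^{\ii(z-K)t}\dd t$ by a smooth partition of unity. The first piece has $t\le2T_1$, where $T_1=b^{-1/20}$. It is followed by $O(L)$ dyadic pieces $M_T$, with $T/2\le t\le2T$ and $T_1\le T\le\sqrt L/b$. Later times are negligible because of the factor $e^{-t\,{\rm Im}\,z}$.

For the piece $M_T$, set $h=\max(T^{-1/2},b^{1/2})$ and write
\begin{equation}\label{packets}
|0\rangle=\int\frac{\dd^3k}{(2\pi)^3}\,\varphi_k,\qquad
\varphi_k(r)=e^{\ii k\cdot r-h^2r^2/2},\qquad
\psi_k(t)=e^{-\ii Kt}\varphi_k.
\end{equation}
The departure of a packet from its classical orbit is measured by the six operators
\[
Z_i=h[\hat r_i-r_i(t)],\qquad Z_{i+3}=h^{-1}[W_i-e^{\ii k_i(t)}]\qquad(i=1,2,3),
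\]
where $\hat r$ is the position and $W_i$ is the unit hop along axis $i$. Let $Q$ stand for any $\hat f$ of bounded range and bounded coefficients; in particular $K=\hat\epsilon+\lambda Q$. The relations $[W_R,\hat r]=RW_R$ and $W_RW_{R'}=e^{\ii\phi(R,R')}W_{R+R'}$ show that $\ii[\hat\epsilon,\hat r]=\hat v$, and that $\ii[\hat\epsilon,\hat f]=b\hat f_1+b^3Q$ with $f_1=(\hat z\times v)\cdot\nabla f$. Since $b\le h^2$ and $\lambda\le Ch$, we obtain
\begin{gather}
\hat f-f(k(t))=h\sum QZ+bQ,\qquad [Z,Q]=hQ,\nonumber\\
\partial_tZ+\ii[K,Z]=h^2\Big(\sum QZ+Q\Big).\label{algebra}
\end{gather}
The first identity follows by telescoping each $W_R$ into unit hops, and the third follows from the first and the classical equations of motion.

Let $\|\psi\|_{(n)}$ be the sum of $\|Z\cdots Z\psi\|$ over all products of at most $n$ factors. Initially $\|\varphi_k\|_{(n)}\le C_nh^{-3/2}$, because each $Z$ acts on the envelope as multiplication by $hr_i$ or as a magnetic difference quotient in the variable $hr$. Using (\ref{algebra}) to move every $Q$ to the left, we find $\|(\partial_t+\ii K)Z\cdots Z\psi_k\|\le C_nh^2\|\psi_k\|_{(n)}$. As $h^2t\le2\sqrt L$, Gronwall's inequality gives
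\begin{equation}\label{local}
\|\psi_k(t)\|_{(n)}\lesssim h^{-3/2},\qquad
|\psi_k(t,r)|\lesssim(1+h|r-r(t)|)^{-n}
\end{equation}
for every $n$. The second estimate follows from the first on applying the one-dimensional inequality $\sup|\psi|^2\le h(\|\psi\|^2+\|Z_{i+3}\psi\|^2)$ along the three axes in turn. Thus a packet is negligible except within $\lesssim1/h$ of $r(t)$, which we shall call ``near'' $r(t)$. Because the $W_i$ are unitary, two packets have negligible overlap unless, in addition, their momenta $k(t)$ agree to within $\lesssim h$.

Only the shell $|\epsilon(k)-\mu|\lesssim h$ contributes to $M_T|0\rangle$. Indeed, (\ref{algebra}) gives $\|[K-\epsilon(k)]^n\varphi_k\|\le C_nh^{n-3/2}$, and this also bounds the $n$th time derivative of $e^{\ii\epsilon(k)t}\psi_k(t)$. Since $1/T$ and $\eta$ are at most $h$, repeated integration by parts in $t$ removes all other $k$. The shell has volume $\lesssim h$. Moving $k$ from the shell to the nearest point of the Fermi surface displaces $r(t)$ by $\lesssim hte^{Cbt}\lesssim1/h$, so we may use orbits on the Fermi surface itself.

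An orbit spends a time $\lesssim1/h$ near any given point, because its speed is bounded below and its direction changes little in a time $c/b$. Therefore, up to negligible terms,
\begin{equation}\label{point}
|\langle r|M_T|0\rangle|\lesssim P_T(r),
\end{equation}
where $P_T(r)$ is the fraction of the Fermi surface whose orbits come near $r$ during $[T/2,2T]$. Furthermore, for any region $\Omega$,
\begin{equation}\label{mass}
\sum_{r\in\Omega}|\langle r|M_T|0\rangle|^2\lesssim t_T(\Omega),
\end{equation}
where $t_T(\Omega)$ is the Fermi-surface average of the time spent near $\Omega$ during $[T/2,2T]$. To prove this, retain only those $(k,t)$ for which $r(t)$ is near $\Omega$. They form a set of measure $\lesssim h\,t_T(\Omega)$. If $\psi_{k'}(t')$ overlaps $\psi_k(t)$, then (\ref{chord}) implies $|k'-k|\lesssim h$, and for each $k'$ the time $t'$ is confined to a set of measure $\lesssim1/h$. Each overlap is $\lesssim h^{-3}$. The squared norm of the superposition is thus $\lesssim h\,t_T(\Omega)\cdot h^3\cdot h^{-1}\cdot h^{-3}$, which is (\ref{mass}).

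\medskip\noindent
{\it Returning orbits.}
Along an orbit $|\dot v_\perp|\le Cb|v_\perp|$. Hence $|r_\perp(t)|\ge t|v_\perp(k)|/2$ for $bt\le2c$, and all periods exceed $2c/b$. Within a distance $c|v_\perp(k)|$ of $k$, the section of the Fermi surface is a single arc. Consequently, if $b|r_\perp(t)|\le\theta\le c|v_\perp(k)|$, there is an integer $0\le n\lesssim1$ such that
\begin{equation}\label{return}
|bt-ns(k)|+|br_z(t)-n\ell(k)|\le C\theta/|v_\perp(k)|,
\end{equation}
where $s(k)/b$ is the period. By (i), the fraction with $|v_\perp|\le w$ is at most $Cw^2$.

Consider first a bounded $r$, as required for $M_{00}$. For $T_1\le T\le c/b$ no orbit is near $r$. For $T\ge c/b$ we have $h\le Cb^{1/2}$. The points with $|v_\perp|\lesssim h$ make up a fraction $\lesssim h^2$. Any other returning orbit obeys (\ref{return}) with $\theta\lesssim h$ and $n\ge1$, so that $|\ell|\lesssim h/|v_\perp|$. By (iii), $\ell$ and $v_\perp$ cannot both be small. Such an orbit must therefore lie within $\lesssim h$ of an extremal one, with $|bt-ns_{\rm c}|\lesssim h$. Thus $P_T(r)\lesssim b^{1/2}$.

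In the first piece, replace $K$ by the zero-field host and $z$ by $\mu$. By Duhamel's formula this costs at most $C(b^{1/2}T_1^2+bT_1^3)\le Cb^{2/5}$. The result differs negligibly from $g$, because the zero-field spectral density is smooth at $\mu$. Since $\delta\ge b^{1/3}$, the first part of (\ref{clean}) follows.

For the second part, divide space into dyadic cylindrical layers $b|r_\perp|\sim\theta$, the innermost being $b|r_\perp|\le\theta_0=b/h$. By (\ref{point}) and (\ref{mass}), a layer contributes $\lesssim t_T\max P_T^2$ to $\sum_r|\langle r|M_T|0\rangle|^4$. By (\ref{chord}) and (ii), $P_T\lesssim(\theta_0/\theta)^\alpha$.

When $T\le c/b$, only $\theta\lesssim bT$ matters, and an orbit near the layer has $|v_\perp|\lesssim\theta/bT$. Hence $t_T\lesssim T(\theta/bT)^2$, and the contribution is $\lesssim T^{1-\alpha}\lesssim b^{\alpha-1}$.

When $T\ge c/b$, Equation (\ref{return}) limits the time near the layer to $\lesssim\theta/(b|v_\perp|)$. The average of $1/|v_\perp|$ is finite, so $t_T\lesssim\theta/b$. We also have $P_T\lesssim\theta^{\gamma/2}$: the points with $|v_\perp|\lesssim\theta^{1/2}$ form a fraction $\lesssim\theta$, while the others satisfy $|br_z-n\ell|\lesssim\theta^{1/2}$ with $n\ge1$, and (iii) applies. The contribution is therefore
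\[
\lesssim b^{-1}\,\theta\min\{(b^{1/2}/\theta)^{2\alpha},\theta^\gamma\}\le b^{\kappa_0-1/2},
\]
the maximum occurring where the two entries are equal.

The first piece contributes at most $CT_1^4=Cb^{-1/5}$. All three contributions are $\lesssim b^{\kappa_0-1/2}$, and the numbers of pieces and layers are logarithmic. This proves (\ref{clean}).

\medskip\noindent
{\it Restoring the disorder.}
We now replace the medium by real ions, a few at a time. Let
\[
H_y=K+\sum_j\Pi_j^\dagger w_j\Pi_j,\qquad G=(z-H_y)^{-1}.
\]
Independently for each $j$, we set $w_j=0$ with probability $1-y$, and $w_j=(\xi_j-x)\lambda U-\sigma$ with probability $y$. Then $H_0=K$ and $H_1=H$. Every configuration has ${\rm Im}\,H_y\le0$, so that $G^\dagger G$ and $GG^\dagger$ are at most $-{\rm Im}\,G/{\rm Im}\,z$. This gives the Ward inequality
\begin{equation}\label{ward}
\sum_j\big(\|G_{lj}\|^2+\|G_{jl}\|^2\big)\le C\|G_{ll}\|/\eta .
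\end{equation}
Changing one $w_j$ by an amount $w$ changes $G$ by exactly
\begin{equation}\label{flip}
G'-G=G\,\Pi_j^\dagger\,w(1-G_{jj}w)^{-1}\,\Pi_j\,G.
\end{equation}
Let $G^{(j)}$ be $G$ with $w_j$ reset to zero. Differentiation of the product measure~\cite{russo} gives
\begin{equation}\label{russo}
\frac{\dd}{\dd y}\E G=\sum_j\E\big[G^{(j)}\Pi_j^\dagger J_j\Pi_jG^{(j)}\big],
\end{equation}
where $J_j$ is the average of $w(1-G^{(j)}_{jj}w)^{-1}$ over $w=(\xi_j-x)\lambda U-\sigma$. Whenever $G^{(j)}_{jj}$ is bounded, our choice of $\sigma$ yields
\begin{equation}\label{tmatrix}
J_j=x(1-x)\lambda^2\,U\big[G^{(j)}_{jj}-g\big]U+O(\lambda^3).
\end{equation}
We claim that, uniformly in $y$ and $z$,
\begin{equation}\label{law}
\E\|G^{(0)}_{00}-g\|^2\lesssim\delta^2,
\end{equation}
and that $\|G^{(0)}_{00}\|\le C$ except with negligible probability.

The Combes-Thomas estimate~\cite{ct}, $\|G_{jl}\|\le C\eta^{-1}e^{-c\eta|j-l|}$, holds for every configuration. It justifies (\ref{russo}) in infinite volume. It also allows us, in proving the claim, to set $w_j=0$ outside a cube $\Lambda$ of side $b^{-2}$ centred on the origin. For $l,l'\in\Lambda$ define
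\[
\Delta_{ll'}=\|G_{ll'}-M_{ll'}\|,\qquad \Phi=\max\Delta_{ll'},\qquad
Y=\Big(\sum_{l,l'}\Delta_{ll'}^m\Big)^{1/m}\ge\Phi .
\]
Here $m=c_1/u$, where $u=b/\eta=1/(\nu L)\to0$ and $c_1$ is a small constant. With this choice $|\Lambda|^{2/m}$ is bounded by a constant $C_1$, which depends on $\nu$ and $c_1$. The constants $C$ below do not depend on $c_1$.

Let $V_{ll'}=\sum_{j\in\Lambda}\max\|G'_{ll'}-G_{ll'}\|^2$, the maximum being over the allowed changes of $w_j$. If $\Phi\le2$, all the $G_{jj}$ are bounded, and (\ref{flip}) and (\ref{clean}) give
\begin{align*}
V_{ll'}&\le C\lambda^2\sum_j\|G_{lj}\|^2\|G_{jl'}\|^2\\
&\le C\delta^2+C\lambda^2\sum_j\big(\|G_{lj}\|^2\Delta_{jl'}^2+\Delta_{lj}^2\|M_{jl'}\|^2\big).
\end{align*}
By (\ref{ward}), the arrays $\lambda^2\|G_{lj}\|^2$ and $\lambda^2\|M_{jl'}\|^2$ have row and column sums at most $Cu$. By Schur's test their norms on $\ell^{m/2}$ are at most $Cu$ as well. Hence, for $\Phi\le2$,
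\begin{equation}\label{variation}
V_{ll'}^{1/2}\le C(\delta+\sqrt u\,\Phi),\qquad
\Big(\sum_{l,l'}V_{ll'}^{m/2}\Big)^{1/m}\le C(C_1\delta+\sqrt u\,Y).
\end{equation}

We use the following inequality of Boucheron, Bousquet, Lugosi and Massart~\cite{bblm}. Let $f$ be a real function of independent variables, let $f_j'$ be its value when the $j$th variable is drawn afresh, and let $V^+=\sum_j\E'(f-f'_j)_+^2$, the average being over the fresh variables. Then, for real $n\ge2$,
\begin{equation}\label{bblm}
\|(f-\E f)_+\|_n\le\sqrt{3n}\,\big\|\sqrt{V^+}\big\|_n,\qquad \|f\|_n=(\E|f|^n)^{1/n}.
\end{equation}

First take $f=\min(\Phi,1)$. If $\Phi\le2$, we apply (\ref{variation}) to the pair $l,l'$ at which the maximum is attained, and find $\sqrt{V^+}\le C(\delta+\sqrt u f)$. If $\Phi>2$ then $V^+=0$, since by (\ref{variation}) a single change cannot take $\Phi$ from below 1 to above 2. With $n=100m$ and $c_1$ small enough, (\ref{bblm}) gives $\|f\|_n\le2\E f+C\sqrt n\,\delta$. Suppose now that
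\begin{equation}\label{boot}
\E f\le b^{1/8}\quad\mbox{for all }y\le y_0 .
\end{equation}
Since $\delta\le b^{1/4}$, Markov's inequality shows that $\Phi\ge1$ has probability at most $(3b^{1/8})^{100m}\le b^{12m}$. In every configuration $V_{ll'}^{1/2}\le Cb^{-4}$, and the sum in (\ref{russo}) has norm at most $Cb^{-7}$. The event $\Phi\ge1$ therefore adds less than $\delta$ to the estimates that follow.

For $\Phi<1$, Equation (\ref{flip}) shows that $\|G^{(j)}_{lj}\|\le2\|G_{lj}\|$, $\|G^{(j)}_{jl}\|\le2\|G_{jl}\|$ and $\|G^{(j)}_{jj}-G_{jj}\|\le C\lambda$. Thus $\|J_j\|\le C\lambda^2(\delta+\Phi)$. Writing $Y_*=\sup_{y\le y_0}\|Y\|_m$, we deduce from (\ref{russo}) and (\ref{ward}) that
\[
\|\E G_{ll'}-M_{ll'}\|\le Cu(\delta+Y_*).
\]
Next apply (\ref{bblm}), with $n=m$, to plus and minus the real and imaginary parts of each element of $G_{ll'}$. Summing the $m$th powers over $l,l'$ and using (\ref{variation}), we obtain
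\[
Y_*\le C\sqrt m\,(C_1\delta+\sqrt u\,Y_*)+CC_1u(\delta+Y_*).
\]
The coefficient of $Y_*$ on the right is $C\sqrt{c_1}+CC_1u$. It is less than $\frac12$ if we choose first $c_1$ and then $b$ small. Hence $\E f\le Y_*\lesssim\delta$, which is strictly stronger than (\ref{boot}). As $\E f$ is continuous in $y$ and vanishes at $y=0$, (\ref{boot}) holds with $y_0=1$. Together with (\ref{clean}), this proves the claim.

We return to the infinite system, in which the ensemble is invariant under magnetic translations. The sum over $j$ in the diagonal element of (\ref{russo}) then becomes a trace,
\begin{equation}\label{trace}
\frac{\dd}{\dd y}\E\langle0|G|0\rangle
=\E\,{\rm tr}\Big(J_0\big[(G^{(0)})^2\big]_{00}\Big)
=-\E\,{\rm tr}\Big(J_0\,\frac{\partial}{\partial z}\big[G^{(0)}_{00}-g\big]\Big).
\end{equation}
The small quantity $G^{(0)}_{00}-g$ now appears twice, and this is what brings the error below the size of the oscillations. Take ${\rm Im}\,z=\eta$ and $|{\rm Re}\,z-\mu|\le b^{1/2}$. By (\ref{law}) and Cauchy's formula on a circle of radius $\eta/2$, the derivative has root-mean-square value $\lesssim\delta/\eta$. Where (\ref{tmatrix}) holds, that of $J_0$ is $\lesssim\lambda^2\delta$. On the exceptional event the trace is at most $C/\eta$, because (\ref{flip}) has rank at most $|S|$ and norm at most $2/\eta$. Integration over $y$ therefore gives
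\begin{equation}\label{green}
\big|\E\langle0|(z-H)^{-1}|0\rangle-\langle0|M|0\rangle\big|\lesssim\lambda^2\delta^2/\eta\lesssim\delta^2 .
\end{equation}

\medskip\noindent
{\it The damping factor.}
By Fourier inversion, (\ref{harmonic}) is the integral over $E$ of the averaged diagonal Green's function at $E+\ii\eta$, multiplied by
\[
\frac{\ii}{2\pi}\int\chi(bt)\,e^{\eta t+\ii(\mu-E)t}\,\dd t .
\]
If the support of $\chi$ ends at $s_1$, this kernel is bounded by $C_nb^{-1-\nu s_1}(1+|E-\mu|/\eta)^{-n}$ for every $n$. Energies with $|E-\mu|>b^{1/2}$ are negligible, and (\ref{green}) gives $|D_p[H]-D_p[K]|\lesssim b^{-\nu s_1}\delta^2$.

It remains to compare $K$ with $H_{\rm VC}$. We use the packets (\ref{packets}) with $h=b^{1/2}$; all the estimates on them hold for both operators. By (\ref{algebra}), $K-H_{\rm VC}-\sigma(k(t))=\lambda^2h(\sum QZ+Q)$. Inserting this as a source in the Gronwall argument, with $\lambda^2t\le C$, gives
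\[
\big|\psi_k(t,0)-\zeta\,\psi_k^{\rm VC}(t,0)\big|\lesssim h,\qquad
\zeta=\exp\Big(-\ii\int_0^t\sigma(k(t'))\,\dd t'\Big).
\]
Only returning orbits in the shell contribute to (\ref{harmonic}), and these were identified after Equation (\ref{return}). Those with $|v_\perp|\lesssim h$ occupy a set of $(k,t)$ of measure $\lesssim h^2$. The others occupy a set of measure $\lesssim h$, on which $k$ is within $\lesssim h$ of the chosen extremal orbit and $|bt-ps_{\rm c}|\lesssim h$. There $\zeta$ differs by $\lesssim h$ from the constant
\[
R_p=\exp\big(-\ii pt_{\rm c}\langle\sigma(k)\rangle\big),
\]
where $\langle\cdots\rangle$ is the time average round the extremal orbit. Hence $|D_p[K]-R_pD_p[H_{\rm VC}]|\lesssim b$.

Since $\nu$ was arbitrary, we have proved the main result. {\it Under conditions (i)--(iii), for each fixed $p$ and $C_0$ and every $\kappa<\kappa_0$,}
\begin{equation}\label{main}
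D_p[H]=R_p\,D_p[H_{\rm VC}]+O(b^{1/2+\kappa}),
\end{equation}
{\it uniformly for $0\le x\le1$, $\|U\|\le1$ and $\lambda^2\le C_0b$. In ordinary units,}
\begin{equation}\label{td}
|R_p|=\exp\Big(-\frac{2\pi^2pk_{\rm B}T_{\rm D}}{\hbar\omega_{\rm c}}\Big),\qquad
k_{\rm B}T_{\rm D}=x(1-x)\lambda^2\big\langle e_k^\dagger UNUe_k\big\rangle .
\end{equation}

The Lifshitz-Kosevich amplitude $D_p[H_{\rm VC}]$ is of order $b^{1/2}$~\cite{shoenberg}, so the relative error is $O(b^\kappa)$. The same holds for the harmonics of the grand potential at temperatures up to order $\hbar\omega_{\rm c}/k_{\rm B}$, since these differ only by an overall scale and a smooth factor in $\chi$. The proof also shows why the exponent is linear in $p$, even though the same ions are passed $p$ times. Only a fraction of order $b^{1/2}$ of the waves scattered by an ion ever returns to it. In two dimensions they all return, and the line shape is different~\cite{raikh}.

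We can now relate $T_{\rm D}$ to $F'$. The band of the virtual crystal is $\epsilon(k)+x\lambda e_k^\dagger Ue_k$, and $|\partial A/\partial\mu|=2\pi m^*/\hbar^2$. To leading order in $\lambda$, and at fixed $\mu$~\cite{screening}, the Onsager relation gives
\[
\hbar e|F'|/m^*=\lambda\,\big|\langle e_k^\dagger Ue_k\rangle\big| .
\]
For $k$ on the Fermi surface, $e_k$ lies in the range of $N$, on which $N^{-1}$ is defined. The Cauchy-Schwarz inequality gives $\langle e_k^\dagger Ue_k\rangle^2\le\langle e_k^\dagger N^{-1}e_k\rangle\langle e_k^\dagger UNUe_k\rangle$, and therefore
\begin{equation}\label{bound}
k_{\rm B}T_{\rm D}\ \ge\ x(1-x)\,\frac{\rho}{n_{\rm c}}\Big(\frac{\hbar eF'}{m^*}\Big)^2,\qquad
n_{\rm c}=\rho\,\big\langle e_k^\dagger N^{-1}e_k\big\rangle .
\end{equation}
The number $n_{\rm c}$ depends on the host and on the cluster $S$, but not on the dopant potential. The bound cannot be improved, because $U\propto N^{-1}$ gives equality on every orbit at once. We illustrate it with three cases.

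\medskip\noindent
{\it A dopant confined to one site.}
Here $N=\rho$ and $n_{\rm c}=1$, so (\ref{bound}) is an equality. The proportionality to $x(1-x)F'^2$ proposed in Reference~\cite{hs} thus holds for every Fermi surface satisfying (i)--(iii). The coefficient is different, however. A small spherical pocket has $\rho=a^3m^*k_{\rm F}/2\pi^2\hbar^2$, which gives
\begin{equation}
\Gamma=\frac{x(1-x)e^2F'^2a^3k_{\rm F}}{2\pi m^*}=\frac{(k_{\rm F}a)^2}{\pi}\,\Gamma_{\rm HS}.
\end{equation}
In effect the electron averages the composition over a tube of cross-section $\pi/k_{\rm F}^2$, in place of $a^2$. At given $F'$ and $m^*$ the width varies as $F^{1/2}$, whereas (\ref{hs}) predicts $F^{-1/2}$.

\medskip\noindent
{\it Local lattice mismatch.}
A misfitting ion also alters the site energies and hopping integrals of its neighbours. To the extent that these changes are additive and of finite range, they are described by a larger cluster $S$. The average of $\rho\,e_k^\dagger N^{-1}e_k$ over the whole Fermi surface, weighted by the density of states, is the rank of $N$. Thus $n_{\rm c}$ counts scattering channels, which play the part of the partial waves of Reference~\cite{coleridge}.

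Once this rank exceeds one, $F'$ gives no upper limit on $T_{\rm D}$. To see this, put $\tilde U=N^{1/2}UN^{1/2}$ and $X=N^{-1/2}\langle e_ke_k^\dagger\rangle N^{-1/2}$, so that $F'\propto{\rm tr}(X\tilde U)$ and $T_{\rm D}\propto{\rm tr}(X\tilde U^2)$. Let $\tilde U$ exchange two orthogonal eigenvectors of $X$ in the range of $N$, one of which has a positive eigenvalue, and annihilate the rest. Then $F'$ vanishes to first order in $\lambda$, while $T_{\rm D}$ is of order $\lambda^2$. No equality of the type (\ref{hs}) can therefore hold for general dopants.

\medskip\noindent
{\it The neck orbit of gold.}
For Ag in Au, Reference~\cite{hs} quotes $F'\approx650$~T and $m^*\approx0.29\,m_{\rm e}$, so that $\hbar eF'/m^*\approx0.26$~eV. With the free-electron value $\rho\approx0.136$~eV$^{-1}$, Equation (\ref{bound}) reads $T_{\rm D}\ge1.05\,{\rm K}/n_{\rm c}$ at $x=0.01$. The measured value quoted there, 0.8~K, would then require $n_{\rm c}\ge1.3$, that is, more than one scattering channel. This is only an illustration, since we have not checked conditions (i)--(iii) for gold or evaluated the constant in (\ref{main}).

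\medskip
To summarise, the Dingle factor follows from the Schr\"odinger equation of a weakly scattering alloy at any composition, with a remainder that is a power of the field smaller than the oscillation. A shift of the dHvA frequency with composition carries with it a minimum amount of damping, given by (\ref{bound}), and single-site dopants produce exactly this minimum. The proof does not cover strong scatterers, electron interactions, open orbits or the long-range part of the elastic strain. It concerns the harmonics of the density of states and of the grand potential; the field derivative of the remainder has not been estimated.

\begin{thebibliography}{99}
\bibitem{geometry} For orbits of bounded size, (ii) can be checked as follows. Consider $f_q(k)=[\epsilon(k+q)-\mu]/|q|$ on the Fermi surface, continued to $v\cdot q/|q|$ as $q\to0$. The points counted in (ii) have $|f_q|\le Cw/|q|$, and only zeros with $k$ and $k+q$ on the same sheet matter. Suppose that each such zero is either regular or an isolated critical point whose Hessian matrix is not zero. Near a critical zero, $f_q=\pm u_1^2+f(u_2)$ in suitable coordinates, and by analyticity some derivative of $f$ of order $n\ge2$ does not vanish. This form persists for neighbouring $q$, so the area on which $|f_q|\le w$ is $O(w^\alpha)$ for any $\alpha<\frac12+\frac1n$. Compactness then gives (ii). On a pocket of positive curvature the zeros are regular or are non-degenerate extrema, so that $\alpha=1$. On such a pocket $\ell$ is a non-constant analytic function of $k_z$ on a closed interval, and is non-zero at its ends. This gives (iii) when the zeros of $\ell$ are simple.
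\bibitem{several} If several extremal orbits return at the same time, the proof applies unchanged to the packets near each of them, and each contribution acquires its own factor $R_p$.
\bibitem{screening} This is the measured slope when $\lambda U$ is the screened potential, since each dopant then carries its own neutralising charge; see J.~Friedel, Adv. Phys. {\bf 3}, 446 (1954).
\end{thebibliography}

\end{document}
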